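\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Cancellation Conditions for Comparative Probability\\ and Threshold Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A comparative probability order on $n$ atoms comes from a measure exactly when it
satisfies the cancellation conditions of Kraft, Pratt and Seidenberg, and a Boolean
function of $n$ variables is a threshold function exactly when it is asummable. We
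determine how long the conditions in these two classical criteria have to be. In
both cases the answer is $n^{(1/2+o(1))n}$, where the best earlier lower bounds
known to us are linear in $n$. The proof starts from a single relation with large
coefficients and adjoins $o(n)$ columns to its tableau so as to exclude every
shorter certificate. We also give consequences for weighted voting and for Markov
bases of logistic regression.
\end{abstract}

\section{Introduction and Definitions}

Suppose that for every two events a person can say which is the more likely. One
would like to know whether these judgments come from numerical probabilities. De
Finetti proposed a short list of axioms for such a ranking and asked whether they
suffice. Kraft, Pratt and Seidenberg \cite{KPS} showed in 1959 that they do not,
and replaced them by an infinite list of cancellation conditions. The $k$th
condition forbids $k$ comparisons whose two sides add up to the same thing.

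The same situation arises in switching theory and in the theory of voting. There
one is given a Boolean function, or a list of winning coalitions, and wants to
describe it by weights and a quota. The obstruction is a collection of $k$ winning
coalitions which become $k$ losing coalitions by exchanging members.

For a fixed number $n$ of atoms or voters, a finite part of each list is enough.
It is natural to ask how large this part is, and the known bounds are far apart:
the lower bounds grow linearly and the upper bounds grow like $n^{n/2}$. We show
that the upper bounds have the correct leading term in the exponent. We begin with
the formal definitions. Throughout, logarithms are to base two,
$[n]=\{1,\ldots,n\}$, and $\one_A$ is the indicator vector of a set $A$. A
{\bf sign vector} is a vector with entries in $\{0,1,-1\}$.

\begin{defn}
A {\bf comparative probability order} on $n$ atoms is a complete and transitive
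relation $\preceq$ on the subsets of $[n]$ such that $\emptyset\preceq A$ for all
$A$, $\emptyset\prec[n]$, and
$$A\preceq B \iff A\cup C\preceq B\cup C
\qquad\mbox{whenever } C\cap(A\cup B)=\emptyset .$$
It is {\bf representable} if some probability measure $P$ satisfies
$A\preceq B\iff P(A)\le P(B)$. A {\bf violation of length $k$} is a list of
comparisons $A_1\preceq B_1,\ldots,A_k\preceq B_k$, at least one of them strict,
with $\sum_i\one_{A_i}=\sum_i\one_{B_i}$. Repetitions are allowed.
\end{defn}

\begin{defn}
A function $f:\{0,1\}^n\to\{0,1\}$ is a {\bf threshold function} if there are
$w\in\RR^n$ and $\theta\in\RR$ with $f(x)=1\iff w\cdot x\ge\theta$. A
{\bf trade of length $k$} consists of points $x_1,\ldots,x_k$ where $f=1$ and
points $y_1,\ldots,y_k$ where $f=0$, with $\sum_i x_i=\sum_i y_i$. Repetitions are
again allowed.
\end{defn}

A function with no trade of length at most $k$ is called $k$-asummable in switching
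theory and $k$-trade robust in the theory of voting. The two criteria mentioned
above are the following.

\begin{thm}\cite{KPS,Sc,Ch,El,TZ1}\label{thm:criteria}
A comparative probability order is representable if and only if it has no
violation. A Boolean function is a threshold function if and only if it has no
trade.
\end{thm}

It is convenient to write a violation or a trade as a pair of {\bf tableaux}, with
one row for each set and one column for each atom. The condition is then that
corresponding columns have equal sums.

\begin{exmp}
The counterexample in \cite{KPS} is an order on five atoms which, in a suitable
numbering, contains the comparisons
$$\{2,4\}\prec\{1\},\quad \{1,2\}\prec\{3,4\},\quad \{1,4\}\prec\{2,5\},\quad
\{3,5\}\prec\{1,2,4\}.$$
They form a violation of length four, with tableaux
$$\left[\begin{array}{ccccc}0&1&0&1&0\\1&1&0&0&0\\1&0&0&1&0\\0&0&1&0&1\end{array}\right]
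-\left[\begin{array}{ccccc}1&0&0&0&0\\0&0&1&1&0\\0&1&0&0&1\\1&1&0&1&0\end{array}\right].$$
Similarly, $1100+0011=1010+0101$ is a trade of length two for the function
$x_1x_2\vee x_3x_4$.
\end{exmp}

\begin{defn}
For $n\ge5$, the {\bf cancellation number} $c(n)$ is the least $k$ such that every
nonrepresentable comparative probability order on $n$ atoms has a violation of
length at most $k$. The {\bf asummability number} $a(n)$ is the least $k$ such that
every function of $n$ variables which is not a threshold function has a trade of
length at most $k$.
\end{defn}

Fishburn \cite{F1,F2} studied the number of \emph{distinct} comparisons needed in a
violation, and showed that in the worst case it lies between $n-1$ and $n+1$.
Conder and Slinko \cite{CS} raised the lower bound to $n$ for $n=7$, and Marshall
\cite{Ma} did so for certain primes. These results give linear lower bounds for
$c(n)$. For Boolean functions, Winder \cite{Wi} proved that $a(n)$ is unbounded,
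and the magic square games of Taylor and Zwicker \cite{TZ2} give a lower bound of
order $\sqrt n$. Gvozdeva and Slinko \cite{GS} proved
$$\lfloor (n-1)/2\rfloor\;\le\; a(n)\;\le\;(n+1)\,n^{n/2},$$
and Kawana and Matsui \cite{KM} improved the upper bound by a singly exponential
factor. We know of no superlinear lower bound for either number. Our main result is
the following.

\begin{thm}\label{thm:main}
Both $\log c(n)$ and $\log a(n)$ are equal to
$$\tfrac12\, n\log n+O\bigl(n\sqrt{\log n}\,\bigr).$$
The lower bound for $c(n)$ is attained by orders without ties.
\end{thm}

The method comes from the work of Develin and Sullivant \cite{DS} on Markov bases
of binary graph models. A trade is a move, in their sense, for the graph with no
edges. They study a move through the columns of its tableaux: the rows are fixed
first, and their fundamental graph has a vertex for each possible column. To obtain
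moves of high degree for complete bipartite graphs, they adjoin columns until only
two tables with the given marginals remain. We likewise choose the relation first
and then adjoin columns compatible with it, until every competing row has been
excluded. Each column costs an atom, so the main task is to do this with very few
columns.

Here is the plan of the paper. Section 2 recalls the upper bounds and builds a
relation with large coefficients from the ill-conditioned matrices of Alon and
V\~u. Section 3 adjoins the columns which isolate it. In Section 4 we extend the
isolated relation to an order and to a Boolean function, and prove
Theorem~\ref{thm:main}. Section 5 contains applications and two remaining problems.

\section{Relations with Large Coefficients}

The upper bounds in Theorem~\ref{thm:main} are known, and the argument goes back in
essence to \cite{KPS}. We include it because it shows what an extremal example has
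to look like.

\begin{prop}\label{prop:upper}
We have $c(n)\le(n+1)n^{n/2}$ and $2a(n)\le(n+2)(n+1)^{(n+1)/2}$.
\end{prop}

\begin{proof}
A violation is a nonnegative linear dependence among the sign vectors
$\one_{B_i}-\one_{A_i}$. It is a sum of nonnegative dependences of minimal support,
and one of these involves a strict comparison. That dependence has at most $n+1$
terms. By Cramer's rule it can be scaled so that its coefficients are absolute
values of minors of order at most $n$ of a matrix of sign vectors. Hadamard's
inequality bounds each of them by $n^{n/2}$. For trades, apply the same argument to
the vectors $(1,x_i)$ and $-(1,y_i)$ in $\ZZ^{n+1}$.
\end{proof}

Thus we need a dependence whose coefficients come close to Hadamard's bound. These
are supplied by a theorem of Alon and V\~u, which builds on a construction of
H{\aa}stad \cite{Ha}.

\begin{thm}\cite{AV}\label{thm:av}
There is an absolute constant $\gamma$ with the following property. For every $m$
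there is an invertible $m\times m$ matrix with entries in $\{0,1\}$ whose inverse
has an entry of absolute value at least $\chi_m:=m^{m/2}2^{-\gamma m}$.
\end{thm}

From now on $m$ is large, so that $\chi_m>1$, and we put $N=m+2$. The coordinates
of $\RR^{m+1}$ are numbered $0,1,\ldots,m$.

\begin{lem}\label{lem:seed}
There are distinct vectors $x_1,\ldots,x_N\in\{0,1\}^{m+1}$, each with zeroth
coordinate $1$, whose linear relations are the multiples of one rational vector $z$
with $z_1=1$ and $|z_2|\ge\chi_m$.
\end{lem}

\begin{proof}
Let $M$ be the matrix from Theorem~\ref{thm:av}, with rows $b_1,\ldots,b_m$, and
suppose that the large entry of $M^{-1}$ lies in row $j$. The vectors
$(1,0),(1,b_1),\ldots,(1,b_m)$ form a basis of $\RR^{m+1}$. Take these together
with $x_1=(1,e_j)$. Since $e_j=\sum_i(M^{-1})_{ji}\,b_i$, the expansion of $x_1$ in
this basis has a coefficient of absolute value at least $\chi_m$. Call the
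corresponding basis vector $x_2$. As $\chi_m>1$, the vector $x_1$ is not a member
of the basis.
\end{proof}

We will not use one such configuration with $m$ close to $n$. Instead we join many
identical copies of a smaller one. Alon and V\~u also multiply large entries by
joining matrices; our reason for using identical copies is that they can share the
columns to be adjoined later.

\begin{defn}\label{def:chain}
Fix $R\ge2$. Write a point of $(\RR^{m+1})^R\times\RR^{R-1}$ as $(t,\ell)$, where
$t=(t^1,\ldots,t^R)$ consists of $R$ {\bf blocks}. The {\bf chain} $Q$ is the set
of vectors $q_{\rho,i}=(t,\ell)$, for $\rho\in[R]$ and $i\in[N]$, in which
$t^\rho=x_i$, all other blocks are zero, and
$$\ell=\left\{\begin{array}{cl}
e_\rho & \mbox{if } i=2 \mbox{ and } \rho<R,\\
-e_{\rho-1} & \mbox{if } i=1 \mbox{ and } \rho>1,\\
0 & \mbox{otherwise.}\end{array}\right.$$
\end{defn}

The vectors $\pm q_{\rho,i}$ are nonzero and pairwise distinct.

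\begin{lem}\label{lem:chain}
The linear relations on $Q$ are the multiples of one primitive integer vector
$\zeta$, and $\|\zeta\|_1\ge\chi_m^R$.
\end{lem}

\begin{proof}
A combination of the $q_{\rho,i}$ vanishes in block $\rho$ exactly when its
coefficients there are $\lambda_\rho z_i$ for some scalar $\lambda_\rho$. Its
coordinate $\ell_\rho$ is then $\lambda_\rho z_2-\lambda_{\rho+1}$. So the
relations are given by $\lambda_\rho=\lambda_1z_2^{\rho-1}$. In the primitive
integer relation, $\zeta_{1,1}$ is a nonzero integer and
$\zeta_{R,2}=z_2^R\,\zeta_{1,1}$.
\end{proof}

A long relation does not by itself give a lower bound. An order must take a
position on every sign vector, including the many other sign vectors in the span of
$Q$, and these may create short violations. The next section removes them.

\section{Isolating a Relation}

Any linear form which takes values in $\{0,1,-1\}$ on the rows of a tableau can be
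adjoined as a new column, and this preserves all relations among the rows. A
vector on which the form takes some other value then ceases to be a sign vector. We
will use this observation repeatedly.

\subsection{Test Matrices}

Our first lemma provides a small set of forms which recognize unit vectors. It is
a variant of the coin weighing argument of Erd\H{o}s and R\'enyi \cite{ER}; compare
also Odlyzko \cite{Od}.

\begin{lem}\label{lem:test}
For all sufficiently large $R$ there is a matrix $T$ with entries in $\{0,1,-1\}$,
with $R$ columns and at most $9R/\log R$ rows, such that
\begin{enumerate}
\item[(T1)] the first row of $T$ consists of ones;
\item[(T2)] if $\lambda$ and $T\lambda$ are both sign vectors, then $\lambda$ has
at most one nonzero entry;
\item[(T3)] for all $\rho\ne\rho'$ there is a row $p$ with $T_{p\rho}\ne0$ and
$T_{p\rho'}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
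Choose $h=\lceil 8R/\log R\rceil$ rows whose entries are independent and uniform in
$\{0,1,-1\}$. Let $\lambda$ be a sign vector with $s\ge2$ nonzero entries. Its
product with one row is a sum of $s$ independent uniform elements of $\{0,1,-1\}$.
A sum of two such elements lies in any three given consecutive integers with
probability at most $7/9$. Conditioning on the other terms, the product lies in
$\{0,1,-1\}$ with probability at most $7/9$. By the local limit theorem this
probability is also at most $C/\sqrt s$ for an absolute constant $C$.

At most $(2R+1)^{\sqrt R}$ sign vectors have $s\le\sqrt R$, and there are $3^R$
sign vectors in all. Hence (T2) fails with probability at most
$$(2R+1)^{\sqrt R}\,(7/9)^h+3^R\,(CR^{-1/4})^h .$$
The first term tends to zero. The second is at most $(3/4)^RC^h$, which tends to
zero because $h=o(R)$. So some choice of rows satisfies (T2), and adding rows
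preserves this property.

Put a row of ones on top. Finally, label the columns by distinct binary strings of
length $\lceil\log R\rceil$. For each position in the string, add the indicator row
of the columns with a $0$ there and the indicator row of the columns with a $1$
there. This gives (T3), and the total number of rows is at most $9R/\log R$ when
$R$ is large.
\end{proof}

\subsection{Adjoining Columns}

Let $R$ and $m$ be large. Let $T$ be the matrix of Lemma~\ref{lem:test} with $R$
columns, and let $K$ be its number of rows. Let $T'$ be the corresponding matrix
with $N$ columns; it has at most $N$ rows.

\begin{thm}\label{thm:isolate}
Put $n_1=R(m+1)$. For some $n_2\le4KN+4R$ there are a linear subspace
$U\subset\RR^{n_1}\times\RR^{n_2}$ and a linear map
$\pi:U\to(\RR^{m+1})^R\times\RR^{R-1}$ with the following properties.
\begin{enumerate}
\item[(a)] Every sign vector in $U$ is mapped into $\{0\}\cup Q\cup(-Q)$.
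\item[(b)] Every element of $Q$ is the image of a sign vector in $U$ whose first
$n_1$ coordinates are nonnegative.
\item[(c)] The kernel of $\pi$ is spanned by sign vectors whose first $n_1$
coordinates are zero.
\end{enumerate}
\end{thm}

Since $K=O(R/\log R)$, the number $n_2$ is small compared with $n_1$.

\begin{proof}
To the variables $(t,\ell)$ of Definition~\ref{def:chain} we add one vector
$\alpha^p\in\RR^N$ for each row $p\in[K]$ of $T$. We use the abbreviations
$$u^p=\sum_{\rho=1}^R T_{p\rho}\,t^\rho,\qquad
v^p=\sum_{i=1}^N\alpha^p_i\,x_i,\qquad
S_\rho=t^\rho_0-t^{\rho+1}_0,\qquad D=\alpha^1_2-\alpha^1_1 .$$
Here $u^p$ is a signed sum of blocks, and $\alpha^p$ will be forced to name the
vector $x_i$ which this sum equals. The columns of our tableau are the following
linear forms in $(t,\ell,\alpha)$, where $p\in[K]$ and $\rho\in[R-1]$:
\begin{enumerate}
\item[(F0)] the coordinates of $t$, followed by those of $\ell$ and $\alpha$;
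\item[(F1)] the coordinates of $T'\alpha^p$;
\item[(F2)] $2u^p_j-v^p_j$ for $0\le j\le m$, and
$2(u^p_0-u^p_j)-(v^p_0-v^p_j)$ for $1\le j\le m$;
\item[(F3)] $2\ell_\rho-S_\rho$, \ $2\ell_\rho-D$, \ and \ $2\ell_\rho-S_\rho-D$.
\end{enumerate}
The first $n_1$ forms are the coordinates of $t$. The number $n_2$ of the others is
at most $K(2N+2m+1)+4(R-1)\le4KN+4R$. Together the forms define an injective linear
map. Let $U$ be its image, and let $\pi$ read off $(t,\ell)$. Call
$(t,\ell,\alpha)$ \emph{admissible} if every form takes a value in $\{0,1,-1\}$ on
it. The sign vectors in $U$ are exactly the images of the admissible triples.

Let $(t,\ell,\alpha)$ be admissible. By (F0) it is a sign vector, so every $u^p$
is integral. We determine its shape in three steps.

\emph{Step 1: each $\alpha^p$ is zero or of the form $\pm e_i$, and $u^p$ is zero
or equal to $v^p$.} The first assertion follows from (F1) and property (T2) of
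$T'$. If $\alpha^p=0$, then (F2) gives $|2u^p_j|\le1$ for all $j$, so $u^p=0$.
Otherwise we may negate the triple and assume that $\alpha^p=e_i$, so that
$v^p=x_i$. From $|2u^p_0-1|\le1$ we get $u^p_0\in\{0,1\}$. Let $j\ge1$. If
$x_{ij}=0$, the first kind of form in (F2) gives $u^p_j=0$. If $x_{ij}=1$, the
second kind gives $u^p_j=u^p_0$. Hence $u^p=u^p_0\,x_i$, as claimed. In particular,
each $u^p$ is a sign vector, and $u^p\ne0$ implies $u^p_0\ne0$.

\emph{Step 2: either $t=0$, or exactly one block is nonzero, and for some $i$ and
$\epsilon=\pm1$ this block is $\epsilon x_i$ and $\alpha^1=\epsilon e_i$.} Fix $j$
and put $\lambda=(t^1_j,\ldots,t^R_j)$. Then $T\lambda=(u^1_j,\ldots,u^K_j)$ is a
sign vector by Step 1. By (T2), at most one block is nonzero in coordinate $j$.

Now suppose that $t^\rho_j\ne0$. By (T1) we have $u^1_j\ne0$, and hence
$u^1_0\ne0$. So there is a unique block $\rho'$ with $t^{\rho'}_0\ne0$. If
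$\rho\ne\rho'$, choose $p$ as in (T3). Then $u^p_j\ne0$ and $u^p_0=0$, which
contradicts Step 1. Thus $\rho'$ is the only nonzero block. It equals $u^1$ by
(T1), and $u^1=v^1$ by Step 1.

\emph{Step 3: the coordinates $\ell_\rho$ are determined.} By Steps 1 and 2, the
numbers $S_\rho$ and $D$ lie in $\{0,1,-1\}$. For such numbers and an integer
$\ell_\rho$, the three forms in (F3) all lie in $\{0,1,-1\}$ if and only if
\begin{equation}\label{eq:link}
\ell_\rho=S_\rho \mbox{ when } S_\rho=D,\qquad\ell_\rho=0\mbox{ when }S_\rho\ne D.
\end{equation}
Indeed, if $S_\rho=0$ or $D=0$, one of the first two forms forces $\ell_\rho=0$.
If $S_\rho=-D\ne0$, the third forces $\ell_\rho=0$. If $S_\rho=D\ne0$, the third
forces $\ell_\rho=S_\rho$. In each case the forced value satisfies all three
conditions.

If $t=0$, then (\ref{eq:link}) gives $\ell=0$. Otherwise, after negating the triple
if necessary, the only nonzero block is $t^\rho=x_i$, and $\alpha^1=e_i$. Then
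$S_\rho=1$ if $\rho<R$, and $S_{\rho-1}=-1$ if $\rho>1$, while the remaining
numbers $S$ vanish. Moreover $D$ is $1$ for $i=2$, is $-1$ for $i=1$, and is $0$
otherwise. Comparing (\ref{eq:link}) with Definition~\ref{def:chain}, we find that
$(t,\ell)=q_{\rho,i}$. This proves (a).

For (b), take $(t,\ell)=q_{\rho,i}$ and $\alpha^p=T_{p\rho}\,e_i$ for all $p$. The
values of (F1) are entries of $T'$ multiplied by $T_{p\rho}$. Since
$u^p=v^p=T_{p\rho}\,x_i$, the values of (F2) are $T_{p\rho}\,x_{ij}$ and
$T_{p\rho}(1-x_{ij})$. Also $\alpha^1=e_i$, so (\ref{eq:link}) holds. The triple is
therefore admissible, and $t\ge0$.

For (c), note that the kernel of $\pi$ is spanned by the images of the triples with
$t=0$, $\ell=0$, one $\alpha^p$ equal to some $e_i$, and all other $\alpha^{p'}$
zero. On such a triple the values of (F1) are entries of $T'$ or zero, the values
of (F2) are $-x_{ij}$, $-(1-x_{ij})$ or zero, and (\ref{eq:link}) holds. So these
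triples are admissible.
\end{proof}

\section{Orders and Functions with No Short Certificate}

It remains to make a decision about every other sign vector, or every other point
of the cube. Starting from a linear rule and then breaking its ties inconsistently
is the usual device in this subject; see \cite{F2,Ma,TZ2}. We state it in a form
which covers both of our problems.

\begin{defn}
Let $Y$ be a finite set of nonzero integer vectors with $Y=-Y$. A {\bf half} of $Y$
is a subset $H$ which contains exactly one of $y$ and $-y$ for each $y\in Y$. A
{\bf positive relation of length $k$} in $H$ is an equation $y_1+\cdots+y_k=0$ with
$k\ge1$ and all $y_i\in H$.
\end{defn}

\begin{lem}\label{lem:half}
Let $Y\subset\ZZ^d$ be as above, let $V\subset\RR^d$ be a subspace, and let $\psi$
be a linear map defined on $V$. Suppose that
$\psi(Y\cap V)\setminus\{0\}=Q\cup(-Q)$ and that $\ker\psi$ is spanned by elements
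of $Y$. Then some half of $Y$ has a positive relation, but none of length less than
$\|\zeta\|_1$.
\end{lem}

\begin{proof}
Index the elements of $Q$ as $q_s$, and replace some of them by their negatives so
that $\zeta\ge0$. Choose $\tilde q_s\in Y\cap V$ with $\psi(\tilde q_s)=q_s$. Then
$\sum_s\zeta_s\tilde q_s$ lies in $\ker\psi$. Choose a basis $w_1,\ldots,w_r$ of
$\ker\psi$ from $Y$. After negating some of the $w_i$, we have
\begin{equation}\label{eq:pos}
\sum_s\zeta_s\tilde q_s+\sum_{i=1}^r\eta_iw_i=0
\end{equation}
with rational numbers $\eta_i\ge0$. Choose also linear forms
$\phi_1,\ldots,\phi_g$ whose common zero set is $V$. Let $H$ consist of those
$y\in Y$ for which one of the following holds:
\begin{enumerate}
\item $y\notin V$, and the first nonzero number among $\phi_1(y),\ldots,\phi_g(y)$
is positive;
\item $y\in V$, and $\psi(y)=q_s$ for some $s$;
\item $y\in\ker\psi$, and the first nonzero coordinate of $y$ in the basis
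$w_1,\ldots,w_r$ is positive.
\end{enumerate}
This is a half of $Y$. It contains the $\tilde q_s$ and the $w_i$, so clearing
denominators in (\ref{eq:pos}) gives a positive relation.

Conversely, let $y_1+\cdots+y_k=0$ be any positive relation in $H$. A sum of
lexicographically nonnegative vectors is zero only if every term is zero. Applying
this to the values of $(\phi_1,\ldots,\phi_g)$ shows that every $y_i$ lies in $V$.
Let $\mu_s$ be the number of indices $i$ with $\psi(y_i)=q_s$. Then
$\sum_s\mu_sq_s=0$, so $\mu$ is an integer multiple of $\zeta$ by
Lemma~\ref{lem:chain}. If $\mu=0$, every $y_i$ is of the third kind, and the same
lexicographic argument gives a contradiction. Hence
$k\ge\|\mu\|_1\ge\|\zeta\|_1$.
\end{proof}

In the next two propositions, $m$, $R$, $n_1$, $n_2$, $U$ and $\pi$ are as in
Theorem~\ref{thm:isolate}. We take $m$ large enough that $\chi_m>3$.

\begin{prop}\label{prop:order}
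If $n\ge n_1+n_2$, there is a nonrepresentable comparative probability order on $n$
atoms, without ties, which has no violation of length less than $\chi_m^R$.
\end{prop}

\begin{proof}
Let $Y$ be the set of nonzero sign vectors in $\ZZ^n$, and regard $U$ as a subspace
of $\RR^n$ by appending zeros. By Theorem~\ref{thm:isolate}, we may apply
Lemma~\ref{lem:half} to $U$ and $\pi$. Let $H$ be the resulting half. Negating a
coordinate preserves $Y$ and the lengths of relations, so we may assume that $H$
contains $e_1,\ldots,e_n$. Define
$$A\prec B\iff\one_B-\one_A\in H .$$
Any two distinct sets are comparable in exactly one direction. A failure of
transitivity would be a positive relation of length at most three, and there is
none. Adding a disjoint set $C$ to both sides does not change $\one_B-\one_A$.
Finally, $A\prec A\cup\{j\}$ for $j\notin A$, so $\emptyset\prec A$ for every
nonempty $A$. Thus we have a comparative probability order without ties.

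Every sign vector has the form $\one_B-\one_A$, so a positive relation in $H$ gives
a violation, and the order is not representable. Conversely, deleting the terms
with $A_i=B_i$ from a violation leaves a positive relation in $H$. Its length is at
least $\|\zeta\|_1\ge\chi_m^R$.
\end{proof}

For Boolean functions we need vectors with entries $0$ and $1$. Writing every
coordinate as a difference would double the number of variables and halve the
exponent. By part (b) of Theorem~\ref{thm:isolate}, only the last $n_2$ coordinates
need this treatment.

\begin{prop}\label{prop:function}
If $n\ge n_1+2n_2$, there is a Boolean function of $n$ variables which is not a
threshold function and has no trade of length less than $\frac12\chi_m^R$.
\end{prop}

\begin{proof}
Write $x\in\RR^n$ as $(t,b^+,b^-,b^0)$, with $t\in\RR^{n_1}$ and
$b^\pm\in\RR^{n_2}$, and put $\delta(x)=(t,\,b^+-b^-)$. The image of $\{0,1\}^n$
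under $\delta$ is the set of sign vectors whose first $n_1$ coordinates are
nonnegative. Let
$$Y=\{\pm(1,x):x\in\{0,1\}^n\},\qquad V=\RR\times\delta^{-1}(U),\qquad
\psi(x_0,x)=\pi(\delta(x)).$$
Parts (a) and (b) of Theorem~\ref{thm:isolate} give
$\psi(Y\cap V)\setminus\{0\}=Q\cup(-Q)$.

The kernel of $\delta$ is spanned by points of $\{0,1\}^n$, namely the unit vectors
in $b^0$ and the vectors with a single $1$ in the same position of $b^+$ and $b^-$.
Together with part (c), this shows that $W=\delta^{-1}(\ker\pi)$ is spanned by
points $w\in\{0,1\}^n$. Hence $\ker\psi=\RR\times W$ is spanned by $(1,0)$ and the
vectors $(1,w)$, all of which lie in $Y$.

Let $H$ be the half given by Lemma~\ref{lem:half}, and set $f(x)=1$ if and only if
$(1,x)\in H$. Looking at the first coordinate, we see that a positive relation in
$H$ uses equally many true and false points. So the positive relations of length
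$2k$ are exactly the trades of length $k$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds follow from Proposition~\ref{prop:upper}. For the lower bounds,
let $n$ be large and put $R=\lceil2^{\sqrt{\log n}}\rceil$. Let $K\le9R/\log R$ be
the number of rows of $T$, and put
$$m=\left\lfloor\frac{n}{R+8K}\right\rfloor-9 .$$
Both $R$ and $m$ tend to infinity with $n$, and
$$n_1+2n_2\le R(m+1)+8K(m+2)+8R\le(R+8K)(m+9)\le n .$$
Propositions~\ref{prop:order} and \ref{prop:function} therefore give
$c(n)\ge\chi_m^R$ and $a(n)\ge\frac12\chi_m^R$. Since $K/R=O(1/\sqrt{\log n})$, we
have
$$Rm=n-O\bigl(n/\sqrt{\log n}\,\bigr),\qquad\log m=\log n-O\bigl(\sqrt{\log n}\,\bigr).$$
Consequently
$$\log\chi_m^R=Rm\bigl(\tfrac12\log m-\gamma\bigr)
=\tfrac12\,n\log n-O\bigl(n\sqrt{\log n}\,\bigr). \qedhere$$
\end{proof}

\section{Voting Games and Logistic Regression}

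A {\bf simple game} is a nonconstant monotone Boolean function. It is
{\bf weighted} if it is a threshold function. The bounds in \cite{GS,KM,TZ2} are
stated for simple games, and our lower bound holds in this smaller class.

\begin{cor}
For all large $n$ there is a simple game with $n$ players which is not weighted and
has no trade of length less than $a(n)=n^{(1/2+o(1))n}$.
\end{cor}

\begin{proof}
Let $f$ be a function whose shortest trade has length $a(n)>2$. Suppose that $f$ is
neither increasing nor decreasing in the $j$th variable. Then there are points
$x,y$ with $x_j=y_j=0$ such that $x+e_j$ and $y$ are true while $x$ and $y+e_j$ are
false. This is a trade of length two, a contradiction. So $f$ becomes monotone
after complementing some variables, and this operation preserves trades.
\end{proof}

We finish by returning to Markov bases. In logistic regression with $n$ binary
covariates, one records the numbers of successes and failures at each
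$x\in\{0,1\}^n$. A fiber consists of the tables with a given number of trials at
each $x$ and a given sum of the vectors $(1,x)$ over all successes. A move is an
integer function $\mu$ on the cube with $\sum_x\mu(x)(1,x)=0$. It is added to the
successes and subtracted from the failures, and its degree is $\sum_x|\mu(x)|$.

For one or two equally spaced covariates, a simple set of moves connects every
fiber in which each covariate pattern is observed \cite{HTY}. With many covariates
this positivity assumption no longer gives moves of small degree.

\begin{cor}
Consider logistic regression with $n$ binary covariates. Any set of moves which
connects all fibers having at least one trial at every $x$ contains a move of
degree at least $2a(n)=n^{(1/2+o(1))n}$.
\end{cor}

\begin{proof}
Let $f$ be a function whose shortest trade has length $k=a(n)$. Take the table with
$k$ trials at each $x$, all successes if $f(x)=1$ and all failures if $f(x)=0$. A
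nonzero move $\mu$ which applies to this table is nonpositive on the true points
and nonnegative on the false points. It is therefore a trade, and has degree at
least $2k$. On the other hand, the shortest trade uses each point at most $k$
times, so it does apply. Hence the fiber contains a second table.
\end{proof}

Theorem~\ref{thm:main} does not determine the second term of the exponent. The
error $n\sqrt{\log n}$ comes from balancing the $n_2$ adjoined columns against the
use of blocks smaller than $n$.

\begin{prob}
Are $c(n)$ and $a(n)$ at least $n^{n/2}2^{-O(n)}$?
\end{prob}

Our results also leave open Fishburn's count of distinct comparisons, which ignores
multiplicities. In our examples every violation lies in a proper subspace, so a
different construction would be needed to reach his upper bound.

\begin{prob}
Is there, for all large $n$, a nonrepresentable comparative probability order on
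$n$ atoms in which every violation involves $n+1$ distinct comparisons?
\end{prob}

\begin{thebibliography}{99}

\bibitem{AV} N.~Alon and V.~H.~V\~u. Anti-Hadamard matrices, coin weighing,
threshold gates, and indecomposable hypergraphs. \emph{J. Combin. Theory Ser. A},
79 (1997), 133--160.

\bibitem{Ch} C.~K.~Chow. Boolean functions realizable with single threshold
devices. \emph{Proc. IRE}, 49 (1961), 370--371.

\bibitem{CS} M.~Conder and A.~Slinko. A counterexample to Fishburn's conjecture on
finite linear qualitative probability. \emph{J. Math. Psych.}, 48 (2004), 425--431.

\bibitem{DS} M.~Develin and S.~Sullivant. Markov bases of binary graph models.
\emph{Ann. Comb.}, 7 (2003), 441--466.

\bibitem{El} C.~C.~Elgot. Truth functions realizable by single threshold organs. In
\emph{Proc. Second Annual Symposium on Switching Circuit Theory and Logical
Design}, 1961, 225--245.

\bibitem{ER} P.~Erd\H{o}s and A.~R\'enyi. On two problems of information theory.
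\emph{Publ. Math. Inst. Hungar. Acad. Sci.}, 8 (1963), 229--243.

\bibitem{F1} P.~C.~Fishburn. Finite linear qualitative probability. \emph{J. Math.
Psych.}, 40 (1996), 64--77.

\bibitem{F2} P.~C.~Fishburn. Failure of cancellation conditions for additive linear
orders. \emph{J. Combin. Des.}, 5 (1997), 353--365.

\bibitem{GS} T.~Gvozdeva and A.~Slinko. Weighted and roughly weighted simple games.
\emph{Math. Social Sci.}, 61 (2011), 20--30.

\bibitem{HTY} H.~Hara, A.~Takemura, and R.~Yoshida. On connectivity of fibers with
positive marginals in multiple logistic regression. \emph{J. Multivariate Anal.},
101 (2010), 909--925.

\bibitem{Ha} J.~H{\aa}stad. On the size of weights for threshold gates. \emph{SIAM
J. Discrete Math.}, 7 (1994), 484--492.

\bibitem{KM} A.~Kawana and T.~Matsui. Trading transforms of non-weighted simple
games and integer weights of weighted simple games. \emph{Theory and Decision}, 93
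(2022), 131--150.

\bibitem{KPS} C.~H.~Kraft, J.~W.~Pratt, and A.~Seidenberg. Intuitive probability on
finite sets. \emph{Ann. Math. Statist.}, 30 (1959), 408--419.

\bibitem{Ma} S.~Marshall. On the existence of extremal cones and comparative
probability orderings. \emph{J. Math. Psych.}, 51 (2007), 319--324.

\bibitem{Od} A.~M.~Odlyzko. On subspaces spanned by random selections of $\pm1$
vectors. \emph{J. Combin. Theory Ser. A}, 47 (1988), 124--133.

\bibitem{Sc} D.~Scott. Measurement structures and linear inequalities. \emph{J.
Math. Psych.}, 1 (1964), 233--247.

\bibitem{TZ1} A.~Taylor and W.~Zwicker. A characterization of weighted voting.
\emph{Proc. Amer. Math. Soc.}, 115 (1992), 1089--1094.

\bibitem{TZ2} A.~Taylor and W.~Zwicker. Simple games and magic squares. \emph{J.
Combin. Theory Ser. A}, 71 (1995), 67--88.

\bibitem{Wi} R.~O.~Winder. \emph{Threshold Logic}. PhD thesis, Princeton
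University, 1962.

\end{thebibliography}
\end{document}
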